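\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\epsilon}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\setC}{\mathcal{C}}
\newcommand{\setN}{\mathcal{N}}
\newcommand{\setT}{\mathcal{T}}
\newcommand{\setH}{\mathcal{H}}

\begin{document}

\title{Order-Optimal Delay of Unlocking CSMA\\ through a Single Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the analysis of Unlocking CSMA (U-CSMA), the scheduling policy of Lotfinezhad and Marbach. Under two assumptions on clusters of active links, they showed that classical CSMA on a large lattice or torus comes within $O(1/\sqrt{t})$ of the maximum density by time $t$. They deduced that U-CSMA carries load $1-\eps$ on the torus with delay $O(1/\eps^{3})$, independently of the network size. We give a short proof of both results. We add to the number of active links the Caro--Wei sum of the links that sense an idle channel. The drift of this potential has a lower bound that holds for every schedule and does not involve the attempt rate. This one inequality replaces the mean-field analysis in the original proof.
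\end{abstract}

\section{Introduction}

A scheduling policy for a large wireless network is judged on three counts:
\begin{itemize}
\item[a)] how much of the capacity it can use,
\item[b)] how long packets wait, and
\item[c)] how little coordination it needs.
\end{itemize}
Classical CSMA does well on the first and the third, and can do very badly on the second. The torus interference graph is the standard example. At high attempt rates, one half of the checkerboard keeps the channel for a very long time while the other half starves \cite{zocca}.

Lotfinezhad and Marbach \cite{LM} proposed to silence all links periodically, and called the resulting policy U-CSMA. Under a regularity assumption and a randomness assumption, they proved that the density of active links at time $t$ after a restart is within $O(1/\sqrt t)$ of $1/2$. With a period of order $1/\eps^2$, the average queue size at load $1-\eps$ is then
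$$O\Big(\Big[\frac{1}{\eps}\Big]^{3}\Big),$$
however large the torus is.

The difficulty in their proof comes from two time scales. Links stop at rate one but start at a rate $z\to\infty$, and the growth of the schedule is a small difference between these two flows. To extract it, \cite{LM} sorts local events into four types and derives stochastic difference equations for four densities. These are compared with a stiff system of ODEs, which is in turn compared with a reduced system. The argument takes eighteen lemmas.

In this paper, we follow one scalar potential instead, chosen so that the fast transitions cannot lower it on average. They can then be dropped from the drift, however they interact. Three short lemmas remain, and the only outside tools are Dynkin's formula and Doob's inequality. We recover both propositions of \cite{LM}, with explicit constants. As in \cite{LM}, they are conditional on the two assumptions, which we need only at one time instant at a time. Section~\ref{sec:discussion} compares our wording of the assumptions with the original.

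Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} gives the model. Section~\ref{sec:overview} introduces the potential. The results are stated in Section~\ref{sec:main} and the assumptions in Section~\ref{sec:assum}. The appendices contain the proofs.

\section{Related Work}\label{sec:related}

We group the relevant work under three headings.

\underline{\emph{Delay of CSMA Policies:}}
At low load, fast mixing yields delay bounds for CSMA \cite{jiang}. At load $1-\eps$ on a torus of even side $m$, the delay is at least of order $\eps^{-m}$ \cite{zocca}. Other modifications of CSMA that lower the delay appear in \cite{shah,huang}. The closest work is \cite{LM}, which contains the only proof of the two propositions that we know. Besides the statements and assumptions, we owe to it the notion of a critical link and the idea of counting such links through cluster boundaries. Our Lemmas~\ref{lem:free} and~\ref{lem:critical} and our queueing argument are shortened versions of steps in \cite{LM}, proved here in full.

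\underline{\emph{Large Schedules Before Mixing:}}
Single-site dynamics can find large independent sets without reaching equilibrium. This is known for triangle-free and other locally sparse graphs \cite{liu,davies}. On minor-free graphs, a $(1-\eps)$-approximation is found within a time bound that is exponential in $\eps^{-2}$ \cite{skachkov}. These results do not give the rate $1/\sqrt t$, and we do not use them.

\underline{\emph{Potential Functions:}}
The sum $\sum_u 1/(1+d(u))$ is the lower bound of Caro \cite{caro} and Wei \cite{wei} on the independence number of a graph with degrees $d(u)$. Averaging over the deletion of a closed neighbourhood is a standard way to prove such bounds; see, e.g., \cite{shearer}. Correcting a slow observable to absorb fast transitions is the perturbed test function method \cite{kushner}, and a corrected count serves a similar purpose for a constrained Ising process in \cite{pillai}. Our contribution is to observe that the Caro--Wei sum is such a correction for CSMA, and that its drift counts critical links.

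\section{Network and Policy Model}\label{sec:model}

The model is that of \cite{LM}.

\subsection{Lattice and Torus Interference Graphs}

The links are the points of $\{0,\dots,n\}^2$, where $n\ge3$, and $L=(n+1)^2$. In the lattice $G_L$, two links are \emph{neighbours}, i.e., they interfere, if they are at distance one. The torus $\setT_L$ is defined likewise with coordinates modulo $n+1$. Neither graph has a triangle. In both, at most $13$ links lie within graph distance two of a given link.

\subsection{Classical CSMA and U-CSMA Policies}

A \emph{schedule} $\sigma$ is a set of links, called \emph{active}, no two of which are neighbours. A link is \emph{free} if neither it nor any of its neighbours is active. Let $F=F(\sigma)$ be the set of free links. Under classical CSMA with attempt rate $z$, free links start at rate $z$ and active links stop at rate one. Thus the schedule $\sigma_t$ is a Markov chain with generator
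\begin{align}
\gen g(\sigma)={}&z\sum_{v\in F}\big[g(\sigma\cup\{v\})-g(\sigma)\big]\nonumber\\
&+\sum_{v\in\sigma}\big[g(\sigma\setminus\{v\})-g(\sigma)\big].\label{eq:gen}
\end{align}
It starts from $\sigma_0=\emptyset$. Its \emph{distance} to the maximum density is
$$\delta_t=\frac12-\frac{|\sigma_t|}{L}.$$
For any function $g$ of the schedule, we write $g_t$ for $g(\sigma_t)$.

U-CSMA with unlocking period $T$ restarts this chain from $\emptyset$, independently of the past, at times $T,2T,\dots$

\subsection{Arrivals and Queues}

Let $A_l(t_1,t_2)$ be the number of arrivals to link $l$ in $(t_1,t_2]$, and let $\setH(t)$ be the system history up to time $t$. We have $A_l(t,t+1)\le A_{max}$. The arrival rate is $\lambda$ in the following sense: for each $\eta>0$, there is an integer $k_\eta\ge1$ such that
\begin{equation}\label{eq:arrival}
\bigg|\ev\Big[\frac{A_l(t_1,t_2)}{t_2-t_1}\,\Big|\,\setH(t_1)\Big]-\lambda\bigg|<\eta
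\end{equation}
whenever $t_2-t_1\ge k_\eta$. The queue $Q_l(t)$ is initially bounded, and drains at unit rate while it is positive and $l$ is active.

Let $\mu_{max}(L)$ be the largest throughput that can be given to all links at once. Since neighbours cannot be active together, $\mu_{max}(L)\le1/2$. For $0<\lambda<\mu_{max}(L)$, the load is $\rho=\lambda/\mu_{max}(L)$, and we put $\eps=1-\rho$.

\section{Overview of the Analysis}\label{sec:overview}

A neighbour of an active link $v$ is \emph{private} if $v$ is its only active neighbour. When $v$ stops, the links that become free are $v$ and its private neighbours. We call $v$ \emph{critical} if it has at least two private neighbours, and let $K=K(\sigma)$ be the number of critical links. A critical link can be replaced by two or more links, which enlarges the schedule.

\underline{\emph{Potential:}}
The drift of $|\sigma|$ is $z|F|-|\sigma|$, in which $K$ does not appear. We therefore credit each free link in advance with its chance of starting before its free neighbours. If $d(u)$ is the number of free neighbours of $u$, we define
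\begin{equation}\label{eq:phi}
\Phi(\sigma)=|\sigma|+\sum_{u\in F}\frac{1}{1+d(u)}.
\end{equation}
Lemma~\ref{lem:drift} shows that, for every schedule and every $z>0$,
\begin{equation}\label{eq:drift}
\gen\Phi\ \ge\ \tfrac13K-174|F|.
\end{equation}

\underline{\emph{Intuition:}}
For large $z$, few links are free, so $\Phi$ is close to $|\sigma|$ and the last term in \eqref{eq:drift} is negligible. The assumptions make $K/L$ at least of order $\delta^3$. A quantity that decreases at a rate proportional to its cube decays as $1/\sqrt t$.

\section{Performance Analysis}\label{sec:main}

We now state the two results of \cite{LM}. The constants $c_a$ and $c_1$ are those of the assumptions in Section~\ref{sec:assum}.

\subsection{Convergence Under Classical CSMA Policy}

\begin{proposition}\label{prop:1}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold for the lattice, or for the torus, and put $C_1=1+40/(c_a\sqrt{c_1})$. Then, on that graph and for every $\tau>0$,
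\begin{equation}\label{eq:main}
\liminf_{z\to\infty}\,\liminf_{L\to\infty}\,
P\bigg[\sup_{t\in(0,\tau]}\Big(\delta_t-\frac{C_1}{\sqrt t}\Big)\le0\bigg]=1.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

\subsection{Delay and Throughput Under U-CSMA Policy}

By Proposition~\ref{prop:1}, there are thresholds $z(\eps,\tau)$ and $L(z,\eps,\tau)$ such that the probability in \eqref{eq:main} exceeds $1-\eps/2$ whenever $z>z(\eps,\tau)$ and $L>L(z,\eps,\tau)$.

\begin{proposition}\label{prop:2}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold for the torus. Run U-CSMA on $\setT_L$ at load $1-\eps$ with period $T=(16C_1)^2/\eps^2$. If $z>z(\eps,T)$ and $L>L(z,\eps,T)$, then every link $l$ satisfies
$$\limsup_{t\to\infty}\ev\bigg[\frac1t\int_0^tQ_l(s)\,ds\bigg]<\frac{C_2\,k_{\eps/16}}{\eps^3},$$
where $C_2=9(1+4A_{max}^2)(16C_1)^2$.
\end{proposition}
\begin{proof}
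See Appendix~\ref{app:2}.
\end{proof}

By Little's law, the average delay is $O(k_{\eps/16}/\eps^3)$ as $\eps\to0$, with a constant that does not depend on $L$.

\section{Regularity and Randomness Assumptions}\label{sec:assum}

\subsection{Definitions and Notation}

The \emph{parity} of link $(i,j)$ is that of $i+j$. The \emph{diamond} of a link is the square of area two whose corners are its four neighbours; on the lattice it is clipped to $[0,n]^2$. A \emph{cluster} $\setC$ is a maximal set of active links of one parity that is connected under the moves $(\pm1,\pm1)$. The union of its diamonds has area $A(\setC)$ and boundary length $\ell(\setC)$. The parity with fewer active links is \emph{non-dominating}, ties being broken arbitrarily. Let $\setN_t$ be the set of clusters of that parity at time $t$.

A cluster boundary consists of sides of diamonds, called \emph{steps}, and possibly of unit segments on the border of the lattice. Hence every $\ell(\setC)$ has the form $i+j\sqrt2$ with integers $i,j\ge0$.

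At a \emph{bump} (a bump of one step in \cite{LM}), the boundary of $\setC$ reverses direction by running along three sides of the diamond of a link $u$, its \emph{centre}. The bump is \emph{inward} if $u\notin\setC$ and \emph{outward} if $u\in\setC$. Outward bumps are the critical events of \cite[App.~B-A]{LM}, in which the two ends of the middle step become free when $u$ stops. We include this property in their definition. Let $N(\setC)$ be the number of bumps of $\setC$, of both kinds.

For random variables indexed by $L$ and $z$, we write $X\le Y+o(1)$ if
$$\lim_{z\to\infty}\limsup_{L\to\infty}P[X>Y+\eta]=0\quad\text{for all }\eta>0,$$
and $o(L)$ stands for $L\cdot o(1)$.

\subsection{Statement of the Assumptions}

Both assumptions concern classical CSMA. The first says that clusters are not thin on average. The second says that their boundaries are not too smooth.

\begin{assumption}[Regularity]\label{as:1}
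There is $c_a>0$ such that, for each fixed $t\ge1$,
$$c_a\sum_{\setC\in\setN_t}\ell(\setC)^2\le\sum_{\setC\in\setN_t}A(\setC)+o(L).$$
\end{assumption}

\begin{assumption}[Randomness]\label{as:2}
There is $c_1>0$ such that, for each fixed $t\ge1$ and $\ell>0$,
$$\sum_{\setC\in\setN_t:\,\ell(\setC)=\ell}\frac{c_1}{\ell}\ \le\sum_{\setC\in\setN_t:\,\ell(\setC)=\ell}N(\setC)+o(L).$$
\end{assumption}

\subsection{Discussion}\label{sec:discussion}

Two points of comparison with \cite{LM} should be recorded.

First, \cite{LM} describes a bump by its shape, and asserts that the ends of the middle step become free when the centre stops. Shape alone does not ensure this: an active link at $u+(2,0)$ keeps the end $u+(1,0)$ blocked. The analysis in \cite{LM} uses the asserted property for the bumps it counts, which is why we put it in the definition. Neither that analysis nor ours covers the variant of Assumption~\ref{as:2} in which blocked bumps are also counted.

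Second, \cite{LM} writes the two inequalities as bounds on ratios, with an infimum over all $z\ge1$ and $t\ge1$ inside the limit in $L$. This implies the forms above, and is in fact too much to ask. For fixed $L$, the chain eventually visits every schedule. For large $L$, there is a schedule whose only non-dominating cluster consists of the four neighbours of one link. This cluster is a square with no bump of any kind, so the printed infimum is zero for $\ell=8\sqrt2$. Read literally, the printed hypotheses therefore never hold, and they imply ours whichever way bumps are counted. Our proofs make no use of this defect, and the fixed-time forms above are not affected by such rare schedules.

\section{Conclusion}

In this paper, we have derived the convergence rate of classical CSMA and the delay bound for U-CSMA from the drift of one potential. The drift inequality \eqref{eq:drift} is unconditional, and the assumptions enter only through the count of critical links in Lemma~\ref{lem:critical}. A direct proof of that count, which we do not have, would make both propositions unconditional.

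\begin{thebibliography}{99}

\bibitem{LM} M.~Lotfinezhad and P.~Marbach, ``Throughput-optimal random access with order-optimal delay,'' arXiv:1009.5944, 2010.

\bibitem{zocca} A.~Zocca, S.~C. Borst, J.~S.~H. van Leeuwaarden, and F.~R. Nardi, ``Delay performance in random-access grid networks,'' arXiv:1307.1532, 2013.

\bibitem{jiang} L.~Jiang, M.~Leconte, J.~Ni, R.~Srikant, and J.~Walrand, ``Fast mixing of parallel Glauber dynamics and low-delay CSMA scheduling,'' arXiv:1008.0227, 2010.

\bibitem{shah} D.~Shah and J.~Shin, ``Delay optimal queue-based CSMA,'' \emph{Performance Evaluation Review}, vol.~38, no.~1, pp.~373--374, 2010.

\bibitem{huang} P.-K. Huang and X.~Lin, ``Improving the delay performance of CSMA algorithms: A virtual multi-channel approach,'' in \emph{Proc. IEEE INFOCOM}, 2013.

\bibitem{liu} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X. Wu, ``Locally stationary distributions: A framework for analyzing slow-mixing Markov chains,'' arXiv:2405.20849, 2024.

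\bibitem{davies} E.~Davies and B.~Tan, ``Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy,'' arXiv:2611.02483, 2026.

\bibitem{skachkov} D.~Skachkov and Y.~Dorn, ``Single-vertex Metropolis on minor-free graphs: A general EPTAS,'' arXiv:2611.22023, 2026.

\bibitem{caro} Y.~Caro, ``New results on the independence number,'' Tech. Rep., Tel Aviv University, 1979.

\bibitem{wei} V.~K. Wei, ``A lower bound on the stability number of a simple graph,'' Tech. Memorandum, Bell Laboratories, 1981.

\bibitem{shearer} J.~B. Shearer, ``A note on the independence number of triangle-free graphs,'' \emph{Discrete Mathematics}, vol.~46, pp.~83--87, 1983.

\bibitem{kushner} H.~J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.

\bibitem{pillai} N.~S. Pillai and A.~Smith, ``Mixing times for a constrained Ising process on the torus at low density,'' arXiv:1501.05263, 2015.

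\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GNT} L.~Georgiadis, M.~J. Neely, and L.~Tassiulas, ``Resource allocation and cross-layer control in wireless networks,'' \emph{Foundations and Trends in Networking}, vol.~1, no.~1, 2006.

\end{thebibliography}

\appendices

\section{Proof of Proposition~\ref{prop:1}}\label{app:1}

For $t\le1$ we have $\delta_t\le1/2\le C_1/\sqrt t$. We therefore fix $\tau>1$ and consider $t\in[1,\tau]$. The three lemmas used below are proved in Appendix~\ref{app:lemmas}.

\subsection{Dynkin's Formula}

We recall a standard fact about finite Markov chains \cite{EK}. Let $g$ be a function of the schedule, let $w$ be a $C^1$ function of time, and fix $t_0\ge0$. Then
\begin{align}
w(t)g_t={}&w(t_0)g_{t_0}+M_t\nonumber\\
&+\int_{t_0}^t\big[w'(s)g_s+w(s)(\gen g)_s\big]ds,\label{eq:dynkin}
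\end{align}
where $M$ is a martingale with $M_{t_0}=0$, and $\ev[M_\tau^2]$ is the expected sum of the squared jumps of $w(t)g_t$ on $(t_0,\tau]$.

Suppose that a transition changes $g$ by at most $13/L$. The total transition rate is at most $(z+1)L$, so Doob's inequality gives
$$\ev\Big[\sup_{t_0\le t\le\tau}M_t^2\Big]\le\frac{4\cdot13^2\,\tau(z+1)}{L}\max_{[t_0,\tau]}w^2.$$
Since $L\to\infty$ first, $\sup|M_t|=o(1)$ for any $w$ that does not depend on $L$, even if it depends on $z$.

\subsection{Decay of the Distance}

Put $f=|F|/L$, $U=1/2-\Phi/L$ and $b=20/(c_a\sqrt{c_1})$. By \eqref{eq:phi},
\begin{equation}\label{eq:sandwich}
U_t\le\delta_t\le U_t+f_t.
\end{equation}
By Lemma~\ref{lem:drift}, the drift of $tU_t$ satisfies
\begin{equation}\label{eq:tU}
U_t+t(\gen U)_t\le\delta_t-\frac{tK_t}{3L}+174\,t f_t.
\end{equation}
Let $r_t$ be the positive part of $U_t+t(\gen U)_t-b/\sqrt t$. By \eqref{eq:tU}, we always have $r_t\le1+174\tau$. By \eqref{eq:tU} and Lemmas~\ref{lem:free} and~\ref{lem:critical}, $r_t=o(1)$ for each fixed $t$. Hence $\lim_z\limsup_L\ev[r_t]=0$. We apply the reverse Fatou lemma, first in $L$ and then along any sequence $z\to\infty$, to get
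$$\lim_{z\to\infty}\limsup_{L\to\infty}\ev\int_1^\tau r_s\,ds=0.$$
By Markov's inequality, $\int_1^\tau r_s\,ds=o(1)$.

Now use \eqref{eq:dynkin} with $g=U$, $w(t)=t$ and $t_0=1$. The jumps of $U$ are at most $13/L$ by Lemma~\ref{lem:drift}. For all $t\in[1,\tau]$,
$$tU_t\le\frac12+2b\sqrt t+\int_1^\tau r_s\,ds+\sup_{1\le s\le\tau}|M_s|.$$
Dividing by $t$, and using \eqref{eq:sandwich} and Lemma~\ref{lem:free}, we obtain
$$\sup_{1\le t\le\tau}\Big(\delta_t-\frac{2b+1/2}{\sqrt t}\Big)\le o(1).$$
With probability tending to one, the left side is thus at most $1/(2\sqrt\tau)$. On that event, $\delta_t\le(2b+1)/\sqrt t=C_1/\sqrt t$ throughout $[1,\tau]$. \qed

\section{Proof of Proposition~\ref{prop:2}}\label{app:2}

We use the usual quadratic drift argument \cite{GNT}, as does \cite{LM}. The event in \eqref{eq:main} with $\tau=T$ fails with probability less than $\eps/2$, and $\delta_t\le1/2$ always. Therefore $\ev[\delta_t]\le C_1/\sqrt t+\eps/4$ for $0<t<T$. By the translation symmetry of the torus, $P[l\in\sigma_t]=1/2-\ev[\delta_t]$. The expected fraction of a period during which $l$ is active is thus at least
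$$\frac12-\frac\eps4-\frac{2C_1}{\sqrt T}=\frac12-\frac{3\eps}{8}.$$

Divide time into frames of length $H=k_{\eps/16}T$, and note that $T>1$. Let $q_j=Q_l(jH)$. In the frame starting at $jH$, let $S_j$ be the time for which $l$ is active, and let $X_j$ be its number of arrivals. Then $S_j\le H$ and $X_j\le aH$, where $a=2A_{max}$. Each period starts afresh, and $\lambda\le(1-\eps)/2$. Together with \eqref{eq:arrival}, this gives
\begin{align*}
\ev[S_j-X_j\,|\,\setH(jH)]&\ge H\Big(\frac12-\frac{3\eps}8-\frac{1-\eps}2-\frac\eps{16}\Big)\\
&=\frac{\eps H}{16}.
\end{align*}

If the queue never empties during the frame, then $q_{j+1}=q_j-S_j+X_j$. Otherwise $q_{j+1}\le X_j$. In both cases $q_{j+1}\le(q_j-S_j)^++X_j$, and so
$$q_{j+1}^2\le q_j^2+S_j^2+X_j^2-2q_j(S_j-X_j).$$
Taking expectations,
$$\ev[q_{j+1}^2]\le\ev[q_j^2]+(1+a^2)H^2-\frac{\eps H}8\,\ev[q_j].$$
Summing over $j<J$ yields
$$\limsup_{J\to\infty}\frac1J\sum_{j<J}\ev[q_j]\le\frac{8(1+a^2)H}{\eps}.$$
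Within frame $j$, the queue is at most $q_j+aH$. The $\limsup$ in the proposition is therefore at most
$$\frac{8(1+a^2)H}\eps+aH<\frac{9(1+a^2)H}\eps=\frac{C_2\,k_{\eps/16}}{\eps^3},$$
which is the stated bound. \qed

\section{Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:drift}
A transition changes $\Phi$ by at most $13$. For every schedule and every $z>0$, we have $\gen\Phi\ge K/3-174|F|$.
\end{lemma}

\begin{proof}
Each link contributes a weight in $[0,1]$ to $\Phi$. The weight is $1$ if the link is active, $1/(1+d(u))$ if it is a free link $u$, and $0$ otherwise. A transition at $v$ changes the status only of $v$ and its neighbours, and hence changes weights only within distance two of $v$. This proves the first claim. We now bound the two sums in \eqref{eq:gen}.

\emph{Links that start.} For $v\in F$, let $F_v$ consist of $v$ and its free neighbours. When $v$ starts, $|\sigma|$ grows by one and the links in $F_v$ cease to be free. The remaining free links can only lose free neighbours, so their weights do not decrease. Hence $\Phi$ changes by at least
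$$1-\sum_{u\in F_v}\frac1{1+d(u)}.$$
Each $u\in F$ lies in exactly $1+d(u)$ of the sets $F_v$. Summed over $v\in F$, these lower bounds therefore give $|F|-|F|=0$. So the first sum in \eqref{eq:gen} is non-negative.

\emph{Links that stop.} Let $v\in\sigma$ have $p$ private neighbours, and suppose that no free link lies within distance two of $v$. When $v$ stops, it becomes free together with those $p$ links. They form a star, since there are no triangles, and none of them is a neighbour of a previously free link. Hence $\Phi$ changes by exactly
$$-1+\frac1{p+1}+\frac p2=\frac{p(p-1)}{2(p+1)}.$$
This is zero for $p\le1$, and at least $1/3$ if $v$ is critical. At most $13|F|$ active links do have a free link within distance two, and each of them contributes at least $-13$. The second sum in \eqref{eq:gen} is thus at least
\[\tfrac13\big(K-13|F|\big)-169|F|\ge\tfrac13K-174|F|.\qedhere\]
\end{proof}

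\begin{lemma}\label{lem:free}
For every $\tau>1$, the density $f=|F|/L$ of free links satisfies $\sup_{1\le t\le\tau}f_t=o(1)$.
\end{lemma}

\begin{proof}
A start removes between one and five free links, and a stop creates at most five. Hence $\gen f\le5-zf$. Formula \eqref{eq:dynkin} with $g=f$, $w(t)=e^{zt}$ and $t_0=0$ gives $e^{zt}f_t\le1+5e^{zt}/z+M_t$. Therefore
\[\sup_{1\le t\le\tau}f_t\le e^{-z}+\frac5z+\sup_{0\le t\le\tau}|M_t|=o(1).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:critical}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $b=20/(c_a\sqrt{c_1})$. For each fixed $t\ge1$,
$$\delta_t-\frac{tK_t}{3L}\le\frac b{\sqrt t}+o(1).$$
\end{lemma}

\begin{proof}
All sums run over $\setC\in\setN_t$. Call a link \emph{interior} if both its coordinates lie in $[3,n-3]$. Only $O(\sqrt L)$ links are not interior. Discarding them disposes of the border of the lattice and the seam of the torus, whatever the parity of $n$. By Lemma~\ref{lem:free}, only $o(L)$ links are free.

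\emph{Boundary length.} Fix $L/2-O(\sqrt L)$ disjoint pairs of neighbouring interior links. At least $L\delta_t-O(\sqrt L)$ of the pairs contain no active link. In such a pair, let $u$ be the link of non-dominating parity and let $v$ be the other. Unless $v$ is free, it has an active neighbour as well as the inactive neighbour $u$. Going around $v$, we then find an active neighbour followed by an inactive one. The side shared by their diamonds ends at $v$, and is a boundary step of a cluster in $\setN_t$. A step has two ends and length more than one, so
\begin{equation}\label{eq:length}
\sum\ell(\setC)\ge\tfrac12L\delta_t-o(L).
\end{equation}

\emph{Centres of bumps.} The centre of an outward bump is critical, since the ends of the middle step are private neighbours of it. Now let $u$ be an interior centre of an inward bump of $\setC$. It is a diagonal move away from a link of $\setC$ but is not in $\setC$, so it is inactive. Its four neighbours are corners of diamonds of $\setC$, so they are inactive too. Thus $u$ is free. A link is the centre of at most four bumps, and hence
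\begin{equation}\label{eq:bumps}
\sum N(\setC)\le4K_t+o(L).
\end{equation}

\emph{Counting.} Fix $R>0$. For every $\ell>0$,
$$\frac{\mathbf 1\{\ell\le R\}}{\ell}\ge\frac{\ell}{R^2}-\frac{\ell^2}{R^3},$$
because $1/\ell\ge\ell/R^2$ for $\ell\le R$, and the right side is negative for $\ell>R$. The possible boundary lengths up to $R$ lie in a finite set that does not depend on $L$. Adding Assumption~\ref{as:2} over this set gives
$$\sum N(\setC)\ge\frac{c_1}{R^2}\sum\ell(\setC)-\frac{c_1}{R^3}\sum\ell(\setC)^2-o(L).$$
Since $\sum A(\setC)\le2L$, Assumption~\ref{as:1} gives $\sum\ell(\setC)^2\le2L/c_a+o(L)$. Combining these bounds with \eqref{eq:length} and \eqref{eq:bumps}, we obtain
$$\frac{K_t}{L}\ge\frac{c_1\delta_t}{8R^2}-\frac{c_1}{2c_aR^3}-o(1).$$
Take $R=\sqrt{c_1t/24}$ and multiply by $t/3$:
$$\frac{tK_t}{3L}\ge\delta_t-\frac{4\sqrt{24}}{c_a\sqrt{c_1t}}-o(1).$$
Since $4\sqrt{24}<20$, the lemma follows.
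\end{proof}

\end{document}
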